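\documentclass{amsart}
\usepackage{amssymb}

\title{Double shuffle relation from the pentagon equation modulo two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\ad}{\operatorname{ad}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A power series in two non-commuting variables with constant term $1$ is shown to satisfy the generalized double shuffle relation as soon as it satisfies Drinfel'd's pentagon equation modulo $t_{12}^2$ and $t_{23}^2$. The series is not assumed to be group-like: the congruence alone forces it to be an associator. For group-like series the same holds for the squares of any two generators with a common index. Neither exponent can be lowered, and the third square on the same three strands cannot be added.
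\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Furusho derived the generalized double shuffle relation from two hypotheses, group-likeness and the pentagon equation. In this paper we remove the first hypothesis and replace the second by an exponentially small part of it.

Let $k$ be a field of characteristic $0$. The generating series of multiple zeta values is a group-like series in two non-commuting variables. It obeys the pentagon and hexagon equations of Drinfel'd \cite{Dr}, whose group-like solutions are called associators. It also obeys the generalized double shuffle relation, which we take in the form given by Racinet \cite{R}. These two systems define the pro-unipotent groups $GRT_1$ and $DMR_0$ and their torsors $M_\mu$ and $DMR_\mu$. The inclusions $GRT_1\subset DMR_0$ and $M_\mu\subset DMR_\mu$ come from the following theorem.

\begin{thm}[\cite{F11}]\label{furusho}
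Every group-like solution $\varphi\in k\langle\langle X_0,X_1\rangle\rangle$ of the pentagon equation \eqref{pentagon} satisfies the generalized double shuffle relation \eqref{ds}.
\end{thm}

Another proof is given in \cite{EF}. In \cite{AHNRS, M} the double shuffle relation is expressed through the image of the pentagon equation in the abelianization of a certain subgroup of the sphere braid group, or of its Lie algebra. The conclusion of theorem \ref{furusho} has recently been strengthened as far as possible. The Deligne--Drinfel'd conjecture was proved by OpenAI \cite{O}, with further proofs by Willwacher \cite{W} and Hirose \cite{H}, so associators satisfy all motivic relations. Our first result weakens the hypotheses.

\begin{thm}\label{main}
Let $\varphi\in k\langle\langle X_0,X_1\rangle\rangle$ be any series with constant term $1$. Assume that the two sides of \eqref{pentagon} agree modulo the closed two-sided ideal $(t_{12}^2,t_{23}^2)$. Then $\varphi$ is group-like, it satisfies \eqref{pentagon} exactly, and it satisfies the generalized double shuffle relation \eqref{ds}.
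\end{thm}

Thus both the integral shuffle and the series shuffle formulae follow from one congruence. By lemma \ref{free}, the algebra in which \eqref{pentagon} is written and its quotient by the two squares have Hilbert series
$$
\frac1{(1-s)(1-2s)(1-3s)}\qquad\text{and}\qquad
\frac{1+s}{(1-s)(1-2s)(1-2s-s^2)} .
$$
So the number of scalar equations assumed in degree $n$ drops from the order of $3^n$ to the order of $(1+\sqrt2)^n$.

By \cite{F10} theorem 1, a group-like solution of \eqref{pentagon} satisfies the hexagon equations with parameter $\m\mathstrut$%
$\mu$ when its coefficient of $X_0X_1$ is $\mu^2/24$. This gives the following description of associators.

\begin{cor}
For $\mu\in k$, the set $M_\mu(k)$ consists of the series with constant term $1$ whose coefficient of $X_0X_1$ is $\mu^2/24$ and which satisfy \eqref{pentagon} modulo $(t_{12}^2,t_{23}^2)$. The case $\mu=0$ describes $GRT_1(k)$.
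\end{cor}

The proof bounds the dimension of a linearized problem by reduction modulo $2$ and compares the bound with Brown's theorem \cite{B}. This strategy is due to \cite{O}, as are the coordinates $x^2,y,[x,y]$ and the use of a Lie algebra with generators of degrees $2$ and $3$. The closest earlier work is \cite{W}. Its representation in characteristic $2$ already annihilates $t_{12}^2$ and $t_{23}^2$, and our lemma \ref{six} is modelled on its \S 3. The argument there treats antisymmetric Lie polynomials which satisfy the full pentagon equation, and none of these three properties is available to us. The additional ingredients are:
\begin{itemize}
\item the absence of torsion in the quotient by two squares;
\item a commutation argument, which also yields group-likeness;
\item a mirror-symmetric quotient, which takes the place of antisymmetry.
\end{itemize}
Once the exact pentagon equation is recovered, \eqref{ds} follows from theorem \ref{furusho}.

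Our second result treats the other pairs of generators and shows that the ideal cannot be enlarged in the two most obvious ways.

\begin{thm}\label{sharp}
Let $i,j,l\in\{1,2,3,4\}$ be distinct and let $p,q\geqslant1$.
\begin{enumerate}
\item If $p,q\geqslant2$, every group-like solution of \eqref{pentagon} modulo $(t_{ij}^p,t_{il}^q)$ satisfies \eqref{pentagon} and \eqref{ds}.
\item If $p=1$ or $q=1$, some group-like solution of \eqref{pentagon} modulo $(t_{ij}^p,t_{il}^q)$ violates \eqref{ds}.
\item Some group-like solution of \eqref{pentagon} modulo $(t_{ij}^2,t_{il}^2,t_{jl}^2)$ violates \eqref{ds}.
\end{enumerate}
\end{thm}

The statement one would most like to have is the converse of theorem \ref{furusho}, that is, $GRT_1=DMR_0$. We neither prove nor disprove it. Theorem \ref{sharp} only reduces it to deriving the pentagon equation modulo two squares from \eqref{ds}.

In \S\ref{relations} we fix notation and state the linearized theorem. The representations used in its proof are constructed in \S\ref{fibre}. Theorem \ref{main} is proved in \S\ref{proof}, apart from three lemmas in characteristic $2$ which occupy \S\ref{auxiliary}. Theorem \ref{sharp} is the subject of \S\ref{proof2}. Appendix \ref{appendix} treats the single square $t_{23}^2$ by a different argument, which avoids Brown's theorem and works over every commutative $\Z_{(2)}$-algebra.

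\section{The pentagon equation and the double shuffle relation}\label{relations}

We often write $x=X_0$ and $y=X_1$. Let $\Delta$ be the coproduct for which $x$ and $y$ are primitive. A series $\varphi$ with constant term $1$ is \emph{group-like} if $\Delta(\varphi)=\varphi\widehat\otimes\varphi$.

Let $\cA_m$ be the graded ring over $\Z$ with generators $t_{ij}=t_{ji}$ ($1\leqslant i\neq j\leqslant m$) of degree $1$ and relations $[t_{ij},t_{il}+t_{jl}]=0$ and $[t_{ij},t_{pq}]=0$, where different letters denote different indices. It has a coproduct $\Delta$ for which the generators are primitive. For disjoint sets of indices put
$$
t_{IJ}=\sum_{i\in I,\,j\in J}t_{ij},\qquad \varphi^{I,J,K}=\varphi(t_{IJ},t_{JK}).
$$
The sum $t_{IJ}+t_{JK}+t_{IK}$ commutes with its three summands. If $i$ and $j$ lie in the same one of $I,J,K$, then $t_{ij}$ commutes with $\varphi^{I,J,K}$.

The \emph{pentagon equation} is the equality
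\begin{equation}\label{pentagon}
\varphi^{1,2,34}\,\varphi^{12,3,4}=\varphi^{2,3,4}\,\varphi^{1,23,4}\,\varphi^{1,2,3}
\end{equation}
in the degree completion of $\cA_4\otimes k$. Its linearization is the operator
$$
P(\psi)=\psi^{1,2,34}+\psi^{12,3,4}-\psi^{2,3,4}-\psi^{1,23,4}-\psi^{1,2,3}.
$$
The \emph{mirror} automorphism $t_{ij}\mapsto t_{5-i,5-j}$ sends $P(\psi(x,y))$ to $P(\psi(y,x))$.

Let $\pi_Y$ be the linear map to $k\langle\langle Y_1,Y_2,\dots\rangle\rangle$ which kills the words ending in $x$ and sends $x^{n_1-1}y\cdots x^{n_r-1}y$ to $(-1)^rY_{n_1}\cdots Y_{n_r}$. Let $\Delta_*$ be the algebra homomorphism with $\Delta_*(Y_n)=\sum_{i=0}^nY_i\otimes Y_{n-i}$, where $Y_0=1$. Write $c_n$ for the coefficient of $x^{n-1}y$ in $\varphi$. The \emph{generalized double shuffle relation} for a group-like $\varphi$ is
\begin{equation}\label{ds}
\Delta_*(\varphi_*)=\varphi_*\widehat\otimes\varphi_*,\qquad
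\varphi_*=\exp\Bigl(\sum_{n\geqslant1}\frac{(-1)^n}{n}c_nY_1^n\Bigr)\pi_Y(\varphi).
\end{equation}

Let $\grt$ be the graded Lie algebra of $GRT_1$ over $\Q$. Its elements are Lie polynomials annihilated by $P$. Let $d_n$ be the dimension of the degree $n$ part of the free Lie algebra with one generator in each degree $3,5,7,\dots$. Besides theorem \ref{furusho} and standard facts on free Lie algebras \cite{Re}, we use two results.

\begin{itemize}
\item[(D)] (\cite{Dr} \S5) For every $\mu\in k$ the set $M_\mu(k)$ is non-empty, where $M_0=GRT_1$. Its elements are group-like solutions of \eqref{pentagon} of the form $1+\frac{\mu^2}{24}[x,y]+\cdots$. If $\Phi\in M_\mu(k)$ and $\sigma\in\grt\otimes k$ is homogeneous of degree $n$, the action of $GRT_1(k)$ produces an element of $M_\mu(k)$ congruent to $\Phi+\sigma$ modulo degree $>n$.
\item[(B)] (\cite{B}) The Lie algebra $\grt$ contains a free Lie algebra with one generator in each degree $3,5,7,\dots$. Hence its degree $n$ part has dimension at least $d_n$.
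\end{itemize}

Theorem \ref{main} will be deduced from the following linear statement.

\begin{thm}\label{linear}
Let $i,j,l$ be distinct and let $\mathcal J=(t_{ij}^2,t_{il}^2)\subset\cA_4$. Let $\psi\in\Q\langle x,y\rangle$ be homogeneous of degree $n\geqslant1$ with $P(\psi)\in\mathcal J\otimes\Q$.
\begin{enumerate}
\item If $\mathcal J=(t_{12}^2,t_{23}^2)$, then $\psi$ is a Lie polynomial.
\item If $\psi$ is a Lie polynomial and $n\geqslant3$, then $\psi\in\grt$.
\end{enumerate}
\end{thm}

\section{Fibre representations}\label{fibre}

Fix an index $i$ and let $F$ be the free ring on letters $u_j$ ($j\neq i$). For distinct $j,l\neq i$ define a derivation $D_{jl}$ of $F$ by
$$
D_{jl}(u_j)=[u_j,u_l],\qquad D_{jl}(u_l)=[u_l,u_j],\qquad D_{jl}(u_p)=0\quad(p\neq j,l).
$$
Derivations with disjoint pairs of indices commute. The sum $D_{jl}+D_{jp}+D_{lp}$ acts on $u_j,u_l,u_p$ as the bracket with $u_j+u_l+u_p$ and kills the other letters. Since $D_{jl}$ kills $u_j+u_l+u_p$, it commutes with this sum. So the ring $\cA_{m-1}$ on the indices other than $i$ acts on $F$.

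The defining relations of $\cA_m$ which involve $i$ say exactly that $[t_{jl},u_p]=D_{jl}(u_p)$, where $u_p=t_{ip}$. Hence $\cA_m$ is the smash product of $F$ and $\cA_{m-1}$. This is the usual decomposition
\begin{equation}\label{smash}
\cA_m=F\otimes\cA_{m-1}.
\end{equation}
By induction $\cA_m$ is a free $\Z$-module. The ring $\cA_m$ acts on $F$, with $t_{ij}$ acting as left multiplication by $u_j$ and $t_{jl}$ acting as $D_{jl}$.

For a set $S$ of indices other than $i$, let $I_S\subset F$ be the ideal generated by the $u_j^2$ ($j\in S$). It is stable under all the derivations, because $D_{jl}(u_j^2)=[u_j^2,u_l]$. The quotient $F/I_S$ has a basis consisting of the \emph{reduced} words, those with no factor $u_j^2$ ($j\in S$).

\begin{lem}\label{free}
We have $\cA_m/(t_{ij}^2,t_{il}^2)=(F/I_{\{j,l\}})\otimes\cA_{m-1}$. In particular this quotient is a free $\Z$-module.
\end{lem}

\begin{proof}
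By the stability just noted, $I_{\{j,l\}}\otimes\cA_{m-1}$ is a two-sided ideal of \eqref{smash}. It is clearly generated by the two squares.
\end{proof}

So if an element of $\cA_m$ lies in $(t_{ij}^2,t_{il}^2)$ over $\Q$, it does so over $\Z$, and hence modulo $2$. In characteristic $2$ further squares act by zero.

\begin{lem}\label{rep}
The representation $\rho_{i,S}$ of $\cA_m$ on $(F/I_S)\otimes\F$ annihilates $t_{pq}^2$ for all distinct $p,q\in S\cup\{i\}$.
\end{lem}

\begin{proof}
This is clear if $i\in\{p,q\}$. In characteristic $2$ the square of a derivation is a derivation, and $(\ad u)^2=\ad(u^2)$. For $p,q\in S$ we get
$$
D_{pq}^2(u_p)=D_{pq}^2(u_q)=[u_p,u_q^2]+[u_p^2,u_q]=0,
$$
so $D_{pq}^2=0$.
\end{proof}

We also need two homomorphisms $\pi_2,\pi_3:\cA_4\to\Z\langle x,y\rangle$, each of which forgets a strand:
\begin{align*}
\pi_2&:\quad t_{13}\mapsto x,\quad t_{34}\mapsto y,\quad t_{14}\mapsto-x-y,\quad t_{2j}\mapsto0,\\
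\pi_3&:\quad t_{12}\mapsto x,\quad t_{24}\mapsto y,\quad t_{14}\mapsto-x-y,\quad t_{3j}\mapsto0.
\end{align*}

\section{Proof of theorem \ref{main}}\label{proof}

We first prove theorem \ref{linear}, using the lemmas of \S\ref{auxiliary}. Let $L\subset\Z\langle x,y\rangle$ be the free Lie ring. It is a direct summand, and $L/2L$ is the free Lie algebra inside $\F\langle x,y\rangle$.

\begin{proof}[Proof of theorem \ref{linear} (1)]
Write $\Delta(\psi)=\sum_v\psi_v\otimes v$, where $v$ runs over the words. Suppose that $\psi$ is not a Lie polynomial. Then $\psi_v\neq0$ for some $v$ of length strictly between $0$ and $n$. Take a longest such $v$ and put $g=\psi_v$. By coassociativity, each component $g_w$ of $\Delta(g)$ is a linear combination of the $\psi_{v'}$ with $|v'|=|v|+|w|$. So $g_w=0$ for $0<|w|<\deg g$, and $g$ is a non-zero Lie polynomial.

The homomorphism $(\mathrm{id}\otimes\pi_2)\Delta$ sends $t_{12}$ and $t_{23}$ to $t_{12}\otimes1$ and $t_{23}\otimes1$. Hence it maps $\mathcal J$ into $\mathcal J\otimes\Z\langle x,y\rangle$. Apply it to $P(\psi)$ and take the coefficient of $v$ in the second factor. We obtain
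\begin{equation}\label{partial}
g^{12,3,4}-g^{1,23,4}-\epsilon\, g^{2,3,4}\in\mathcal J\otimes\Q,
\end{equation}
where $\epsilon=1$ if $v$ is a power of $y$ and $\epsilon=0$ otherwise.

If $g=\lambda x+\nu y$, the coefficients of $t_{12}$ and $t_{24}$ in \eqref{partial} are $-\lambda$ and $-\nu$. Since $\mathcal J$ is zero in degree $1$, this is impossible. So $\deg g\geqslant2$.

Rescale $g$ so that $g\in L\setminus2L$, and let $\bar g\neq0$ be its reduction. By lemma \ref{free}, the relation \eqref{partial} holds for $\bar g$ in characteristic $2$. Applying $\pi_3$ shows that $\bar g$ lies in the two-sided ideal $(x^2)$. Therefore $\bar g^{2,3,4}\equiv0$ and $\bar g^{12,3,4}\equiv\bar g^{1,23,4}$ modulo $\mathcal J$. The last element commutes with $t_{23}$.

By lemma \ref{rep} we may apply $\rho_{3,\{1,2\}}$. It shows that $\bar g(u_1+u_2,u_4)$ commutes with $u_2$ modulo $(u_1^2,u_2^2)$. By lemma \ref{commute} (2), $\bar g$ is a polynomial in $x$. Being a Lie polynomial of degree at least $2$, it is zero. This is a contradiction.
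\end{proof}

\begin{proof}[Proof of theorem \ref{linear} (2)]
Let $V$ be the space of rational Lie polynomials $\psi$ of degree $n$ with $P(\psi)\in\mathcal J\otimes\Q$. The lattice $V\cap L$ is a direct summand of $L$, so its image $\bar V$ in $L/2L$ has dimension $\dim V$. By lemma \ref{free}, every $\psi\in\bar V$ satisfies $P(\psi)\equiv0$ modulo $\mathcal J$ in characteristic $2$.

Consider the natural map $\bar V\to\F\langle x,y\rangle/(y^2)$. It is injective by lemma \ref{six} (2) and lemma \ref{three}. By lemma \ref{six} (1) its image lies in a Lie algebra generated by one element of degree $2$ and one of degree $3$. By Lazard elimination, the free Lie algebra on generators $C,G$ of these degrees is the direct sum of $\F C$ and the free Lie algebra on the elements $(\ad C)^rG$ ($r\geqslant0$), whose degrees are $3,5,7,\dots$. Hence $\dim V\leqslant d_n$.

The space $V$ contains the degree $n$ part of $\grt$. By (B) the two are equal.
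\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We may assume that $k$ is algebraically closed. Theorem \ref{linear} concerns linear equations with rational coefficients, so it holds over $k$.

We use the following observation. Suppose that $\Phi$ is an exact solution of \eqref{pentagon} and that $\varphi\equiv\Phi+\psi$ modulo degree $>n$, with $\psi$ homogeneous of degree $n\geqslant1$. Comparing the degree $n$ parts of \eqref{pentagon} for $\varphi$ and for $\Phi$ gives $P(\psi)\in\mathcal J\otimes k$, where $\mathcal J=(t_{12}^2,t_{23}^2)$.

First take $\Phi=1$. Since $P(\lambda x+\nu y)=-\lambda t_{12}-\nu t_{34}$, the linear part of $\varphi$ vanishes. By theorem \ref{linear} (1) its quadratic part is $\frac{\mu^2}{24}[x,y]$ for some $\mu\in k$. So by (D), $\varphi$ agrees with an element of $M_\mu(k)$ up to degree $2$.

Let $n\geqslant3$ and suppose that $\varphi$ agrees with $\Phi\in M_\mu(k)$ in degrees $<n$. By the observation and theorem \ref{linear}, the degree $n$ part of $\varphi-\Phi$ lies in $\grt\otimes k$. By (D), $\varphi$ agrees with another element of $M_\mu(k)$ in degrees $\leqslant n$.

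By induction $\varphi$ is a limit of elements of $M_\mu(k)$. So it is group-like and satisfies \eqref{pentagon}. Theorem \ref{furusho} now gives \eqref{ds}.
\end{proof}

\section{Auxiliary lemmas}\label{auxiliary}

Throughout this section the ground field is $\F$.

\begin{lem}\label{commute}
Let $g\in\F\langle x,y_1,\dots,y_r\rangle$ and put
$$
h=g(a+b,c_1,\dots,c_r)\in\F\langle a,b,c_1,\dots,c_r\rangle/(a^2,b^2).
$$
\begin{enumerate}
\item If $h=0$, then $g=0$. If $h\in(c_1^2)$, then $g\in(y_1^2)$.
\item If $h$ commutes with $b$, then $g$ is a polynomial in $x$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{lift} of a word $w$ is obtained by replacing each $y_s$ by $c_s$ and each maximal power $x^e$ by one of the two alternating words of length $e$ in $a,b$. The image of $w$ is the sum of its lifts. These are reduced words, and each of them determines $w$. This proves (1).

Suppose that a word of $g$ involves some $y_s$. Its initial and final powers of $x$ can be lifted independently. So $h$ contains a reduced word $v$ which neither begins nor ends with $b$. Then $bv$ occurs in $bh$ but not in $hb$. This proves (2).
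\end{proof}

Let $\psi$ be a homogeneous Lie polynomial of degree at least $3$. We record three elementary facts about it.
\begin{itemize}
\item[(a)] It is a Lie polynomial in $x^2$, $y$ and $[x,y]$. Indeed it is a Lie polynomial in the $(\ad x)^ry$, and $(\ad x)^2=\ad(x^2)$.
\item[(b)] It lies in the Lie ideal generated by $[x^2,y]$ and $[y^2,x]$, which span the Lie polynomials of degree $3$.
\item[(c)] We have $\psi^{I,J,K}=\psi(t_{IJ},t_{IJ}+t_{IK})$, because $t_{IJ}+t_{JK}+t_{IK}$ commutes with its summands.
\end{itemize}

\begin{lem}\label{six}
Let $\psi$ be a homogeneous Lie polynomial of degree at least $3$ such that $P(\psi)\equiv0$ modulo the squares of all six generators of $\cA_4$.
\begin{enumerate}
\item The image of $\psi$ in $\F\langle x,y\rangle/(y^2)$ lies in the Lie subalgebra generated by $[x,y]$ and $[x^2,y]$.
\item If $\psi\in(y^2)$, then $\psi\in(x^2)$ and $\psi\in((x+y)^2)$.
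\end{enumerate}
\end{lem}

\begin{proof}
By lemma \ref{rep} we may apply $\rho_{3,\{1,2,4\}}$. Its space is
$$
\bar F=\F\langle a,b,c\rangle/(a^2,b^2,c^2),\qquad a=t_{13},\quad b=t_{23},\quad c=t_{34}.
$$
We identify elements of $\bar F$ with their left multiplication operators. Put
$$
\alpha=[a,b],\qquad\gamma=[a,c],\qquad\theta=[a,[b,c]]=[\alpha,c]+[b,\gamma].
$$
The element $\alpha$ commutes with $a$ and $b$, and $\gamma$ commutes with $a$ and $c$. The generators $t_{12}$ and $t_{24}$ act by the derivations
$$
D:(a,b,c)\mapsto(\alpha,\alpha,0),\qquad D':(a,b,c)\mapsto(0,[b,c],[b,c]),
$$
both of square zero.

Let $\cS\subset\bar F$ be the subalgebra generated by $b,c,\alpha,\gamma$, and put $R=\F\langle A,B,C\rangle/(B^2,[B,C])$. The assignment
$$
a\mapsto\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}0&A\\0&0\end{pmatrix},\qquad
c\mapsto\begin{pmatrix}B&C\\0&B\end{pmatrix}
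$$
defines a homomorphism from $\bar F$ to the matrices over $R$. It sends $\alpha$ and $\gamma$ to $A$ and $C$ times the identity matrix. So $\cS$ goes to upper triangular matrices, and the upper left entry is a homomorphism
$$
\delta:\cS\to R,\qquad(b,c,\alpha,\gamma)\mapsto(0,B,A,C).
$$
Let $\iota:R\to\F\langle x,y\rangle/(y^2)$ send $(A,B,C)$ to $(x^2,y,[x,y])$. Put $G=[A,B]=\delta(\theta)$, and note that $[G,B]=[A,B^2]=0$.

The terms $\psi^{1,2,3}$ and $\psi^{2,3,4}$ act by zero, by (b). The other three terms of $P(\psi)$ are
$$
\psi^{12,3,4}=\psi(a+b,c),\qquad\psi^{1,23,4}=\psi(U,V),\qquad\psi^{1,2,34}=\psi(D,W),
$$
where $U=D+a$, $V=D'+c$ and $W=D'+b$. We have $U^2=\alpha$ and $V^2=W^2=[b,c]$. Put $Z=[D,W]$. The commutators with $U,V,W,Z$ are derivations of $\bar F$ with the following values. The last two columns follow from the first three by the Leibniz rule.
$$
\begin{array}{c|ccccc}
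 &a&b&c&\alpha&\gamma\\ \hline
\ad U&\alpha&0&\gamma&0&[\alpha,c]\\
\ad V&\gamma&0&[b,c]&[\gamma,b]&\theta\\
\ad W&\alpha&[b,c]&0&\theta&[\alpha,c]\\
\ad Z&\theta&[b,\gamma]&0&[\theta,b]+[\alpha,\gamma]&[\theta,c]
\end{array}
$$
In particular all four derivations preserve $\cS$. We treat the three terms in turn.

We have $(a+b)^2=\alpha$ and $[a+b,c]=\gamma+[b,c]$. So by (a), $\psi(a+b,c)$ lies in $\cS$, and its image under $\iota\delta$ is the class of $\psi$ modulo $(y^2)$.

Next, $[U^2,V]=[V^2,U]=[\gamma,b]$. The derivations $\ad U$ and $\ad V$ kill $b$, so they preserve $[\cS,b]$. By (b), $\psi(U,V)$ lies in $[\cS,b]$, which is killed by $\delta$.

Finally $D^2=0$. So by (a), $\psi(D,W)$ is a sum of words in $\ad W$ and $\ad Z$ applied to
$$
[W,Z]=[W^2,D]=[\alpha,c].
$$
This element lies in $\cS$ and has image $G$ under $\delta$. Let $E$ be the derivation of $R$ with $E(A)=E(C)=G$ and $E(B)=0$. It is well defined because $[G,B]=0$, and for the same reason $E(G)=0$. Checking on the generators of $\cS$ with the table, we find
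$$
\delta\circ\ad W=E\circ\delta,\qquad\delta\circ\ad Z=\ad C\circ\delta.
$$
Both $E$ and $\ad C$ preserve the Lie algebra generated by $C$ and $G$, so $\delta(\psi(D,W))$ lies in it.

Applying $\iota\delta$ to $P(\psi)=0$ now gives
\begin{equation}\label{key}
\psi\bmod(y^2)=\iota\delta\bigl(\psi(D,W)\bigr),
\end{equation}
and (1) follows.

If $\psi\in(x^2)$, then $\psi(D,W)=0$, so $\psi\in(y^2)$ by \eqref{key}. The ideal of all six squares is invariant under the mirror, so $\psi(y,x)$ also satisfies the hypothesis of the lemma. Hence $\psi\in(y^2)$ implies $\psi\in(x^2)$.

In that case all terms of $P(\psi)$ other than $\psi^{1,23,4}$ vanish modulo the six squares, so this term vanishes too. By (c) and the representation $\rho_{1,\{2,3,4\}}$,
$$
\psi(u_2+u_3,\,u_2+u_3+u_4)\equiv0\pmod{u_2^2,u_3^2,u_4^2}.
$$
Lemma \ref{commute} (1) gives $\psi(x,x+y)\in(y^2)$, that is, $\psi\in((x+y)^2)$.
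\end{proof}

\begin{lem}\label{three}
Let $\psi$ be a homogeneous Lie polynomial of degree at least $3$ which lies in each of the ideals $(x^2)$, $(y^2)$ and $((x+y)^2)$. If $P(\psi)\equiv0$ modulo $(t_{ij}^2,t_{il}^2,t_{jl}^2)$ for some distinct $i,j,l$, then $\psi=0$.
\end{lem}

\begin{proof}
By the hypothesis and (c), $\psi^{I,J,K}$ vanishes in any quotient in which one of $t_{IJ}$, $t_{JK}$, $t_{IK}$ has square zero. Using the mirror, we may assume that $\{i,j,l\}$ is $\{1,2,3\}$ or $\{1,3,4\}$.

In the first case the equation becomes $\psi^{12,3,4}\equiv\psi^{1,23,4}$, whose right side commutes with $t_{23}$. Applying $\rho_{3,\{1,2\}}$ shows that $\psi(u_1+u_2,u_4)$ commutes with $u_2$ modulo $(u_1^2,u_2^2)$. By lemma \ref{commute} (2), $\psi=0$.

In the second case the equation becomes $\psi^{1,2,34}\equiv0$. By (c) and $\rho_{1,\{3,4\}}$ we get $\psi(u_2,u_2+u_3+u_4)\equiv0$ modulo $(u_3^2,u_4^2)$. By lemma \ref{commute} (1), $\psi=0$.
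\end{proof}

\section{Proof of theorem \ref{sharp}}\label{proof2}

For (1) it is enough to treat $p=q=2$. If $\varphi$ and $\Phi$ are both group-like, the lowest degree part of $\varphi-\Phi$ is a Lie polynomial. So the proof of theorem \ref{main} applies to $\mathcal J=(t_{ij}^2,t_{il}^2)$, with this remark in place of theorem \ref{linear} (1).

One series serves for both (2) and (3). Put
$$
\psi_0=\bigl[[(\ad x)^9y,\,(\ad y)^9x],\,(\ad(x+y))^9x\bigr],\qquad
\psi=(\ad x)^{30}\psi_0,\qquad\varphi=\exp\psi .
$$
Linearly independent elements of a free Lie algebra do not commute, so $\psi_0\neq0$. It has degree $30$, and each of its words contains $y$ at least twice.

\begin{lem}
The group-like series $\varphi$ violates \eqref{ds}.
\end{lem}

\begin{proof}
All the coefficients $c_n$ vanish. So \eqref{ds} would force $\pi_Y(\psi)=\pi_Y(x^{30}\psi_0)$ to be primitive for $\Delta_*$. This element is non-zero, since the lexicographically smallest word of $\psi_0$ (for $x<y$) is a Lyndon word and so ends in $y$. Each of its words $Y_{n_1}\cdots Y_{n_r}$ has $r\geqslant2$, $n_1>30$ and $n_2,\dots,n_r<30$.

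Choose such a word with $r$ minimal. The tensor $Y_{n_1}\otimes Y_{n_2}\cdots Y_{n_r}$ occurs once in its coproduct. Any other word whose coproduct contains this tensor either has $r-1$ letters or begins with $Y_{n_2}$, so it does not occur in $\pi_Y(\psi)$. Hence $\pi_Y(\psi)$ is not primitive.
\end{proof}

For (2) we show that $\varphi$ satisfies \eqref{pentagon} modulo any generator $t_{ij}$. Write the quotient of the two sides as $\exp\xi$, with $\xi$ a Lie series. Since $\varphi(x,0)=\varphi(0,y)=1$, the equation becomes an identity when all generators carrying one fixed index are set to zero. For the index $i$, this and \eqref{smash} show that $\xi$ is a Lie series in the three free letters $u_p=t_{ip}$. For the index $j$, it shows that this series vanishes at $u_j=0$. So $\xi\in(t_{ij})$.

For (3) we need the following lemma, where characteristic $0$ is used.

\begin{lem}
In $(\cA_4\otimes\Q)/(t_{ij}^2,t_{il}^2,t_{jl}^2)$, the sum $s$ of any two of $t_{ij},t_{il},t_{jl}$ satisfies $s^5=0$.
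\end{lem}

\begin{proof}
Write $s=a+b$. Let $\kappa$ be the sum of all three generators, which commutes with $a$ and $b$. The relation $(\kappa-s)^2=0$ reads $2\kappa s=\kappa^2+s^2$. Since $s^2=ab+ba$ commutes with $a$, so does $\kappa s$. Thus $\kappa(ab-ba)=0$. Multiplying by $a$ and by $b$ gives $\kappa aba=\kappa bab=0$, so $\kappa s^3=0$. Multiplying $2\kappa s=\kappa^2+s^2$ by $s^3$ gives $s^5=0$.
\end{proof}

In each factor $\varphi^{I,J,K}$ of \eqref{pentagon}, at least two of the sets $I,J,K$ are contained in $\{i,j,l\}$. So one of $t_{IJ},t_{JK},t_{IK}$ has fifth power zero in the quotient, and its adjoint action has ninth power zero. On the algebra generated by $t_{IJ}$ and $t_{JK}$ we have $\ad t_{IK}=-\ad(t_{IJ}+t_{JK})$. Hence $\psi_0^{I,J,K}\equiv0$, and all five factors of \eqref{pentagon} are congruent to $1$. This proves (3). \qed

\appendix
\section{One square over $\Z_{(2)}$}\label{appendix}

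Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator. For the ideal $(t_{23}^2)$ the dimension count can be replaced by a direct argument. It combines lemma \ref{commute} with the associahedron identity for the pentagon defect, which goes back to Drinfel'd's construction of associators.

\begin{thm}
Let $\Lambda$ be a commutative $\Z_{(2)}$-algebra and let $\varphi\in\Lambda\langle\langle x,y\rangle\rangle$ have constant term $1$. If $\varphi$ satisfies \eqref{pentagon} modulo $(t_{23}^2)$, then it is group-like and satisfies \eqref{pentagon} exactly.
\end{thm}

\begin{proof}
The homomorphisms $\pi_2$ and $\pi_3$ kill $t_{23}$. Applied to \eqref{pentagon} they give $\varphi(0,y)=1$ and $\varphi(x,0)=1$. Applying $(\pi_3\otimes\pi_2)\Delta$ then gives $\varphi\widehat\otimes\varphi=\Delta(\varphi)$.

Suppose that the two sides of \eqref{pentagon} agree in degrees $<n$, and let $f\in(t_{23}^2)$ be their difference in degree $n$. We must show that $f=0$.

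Both sides are group-like, so $f$ is primitive. Use \eqref{smash} with $i=2$, and let $\pi$ be the projection onto $\cA_3$ which forgets the index $2$. We have $\pi(f)=0$, so $(\mathrm{id}\otimes\pi)\Delta(f)=f\otimes1$. On $F\otimes\cA_3$ this map is $\mathrm{id}_F\otimes\Delta$. Applying the counit to the middle factor shows that $f\in F\otimes\Lambda$. So $f$ is a non-commutative polynomial $f(t_{12},t_{23},t_{24})$. It has no term $t_{23}^n$, because both sides of \eqref{pentagon} become $1$ when all other generators are set to zero.

The vertices of the three-dimensional associahedron are the bracketings of $12345$. Attach $\varphi^{I,J,K}$ to each edge $(IJ)K\to I(JK)$, and compute in $\cA_5\otimes\Lambda$ modulo degree $>n$. The product around each of the three square faces is $1$, since the two labels involved commute. The product around each of the six pentagonal faces is $1\pm f'$, where $f'$ is one of
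$$
f^{2,3,4,5},\quad f^{12,3,4,5},\quad f^{1,23,4,5},\quad f^{1,2,34,5},\quad f^{1,2,3,45},\quad f^{1,2,3,4}.
$$
Here $f^{I_1,I_2,I_3,I_4}$ is the image of $f$ under $t_{pq}\mapsto t_{I_pI_q}$. These products are central modulo degree $>n$, and the faces form a sphere. So a sum of the six elements with signs $\pm1$ is zero.

The first two elements lie in $(t_{34}^2)$ and the last two lie in $(t_{23}^2)$. The third commutes with $t_{23}$. Therefore
\begin{equation}\label{last}
[f(t_{12},t_{23}+t_{24},t_{25}),\,t_{23}]\equiv0\pmod{t_{23}^2,t_{34}^2}.
\end{equation}

The left side of \eqref{last} defines a $\Z$-linear map from the span of the words of degree $n$ in $F$ other than $t_{23}^n$ to the degree $n+1$ part of $\cA_5/(t_{23}^2,t_{34}^2)$. Both are free of finite rank, by lemma \ref{free}. The representation $\rho_{2,\{3,4\}}$ annihilates $t_{23}^2$ and $t_{34}^2$ by lemma \ref{rep}, so lemma \ref{commute} (2) shows that this map is injective modulo $2$. Its matrix therefore has an odd minor of maximal size, and the map stays injective after tensoring with $\Lambda$. Hence $f=0$.
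\end{proof}

\end{document}
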